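\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\hf}{\tfrac12}

\title[Folded walks and the Littlewood restriction rule]{Folded walks and the Littlewood restriction rule for orthosymplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10; Secondary 05E10, 22E46}
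\keywords{Littlewood restriction rule, orthosymplectic supergroup, Deligne category, Brauer algebra, highest weight Harish-Chandra module, Berele row-insertion}

\begin{document}

\begin{abstract}
  The Littlewood restriction rule decomposes a Schur functor under an orthogonal or symplectic group of large rank.
  We extend it, without signs, to Deligne's category $\operatorname{Rep}(O_\delta)$ for every integer $\delta$, and hence to all the supergroups $OSp(m|2n)$.
  The multiplicities count families of non-colliding particles that satisfy a ballot condition read towards a wall.
  The same rule gives the restrictions of the simple modules of the Brauer algebras to the symmetric groups, and the $K$-types of all irreducible highest weight Harish-Chandra modules of $\mathfrak{so}^*(2N)$ and $\mathfrak{sp}(2N,\mathbb{R})$, unitarizable or not.
\end{abstract}

\maketitle

\section{Introduction}
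\subsection{The Littlewood restriction rule}
Let $V$ be a complex vector space of dimension $\delta$ with a nondegenerate symmetric bilinear form, and $\Sch_\lambda$ the Schur functor of a partition $\lambda$.
Littlewood \cite{Lit44} proved that, when $\delta$ is large compared with $\lambda$, the simple $O(V)$-module labeled by $\nu$ occurs in $\Sch_\lambda V$ with multiplicity
\begin{equation}\label{eq: littlewood}
  \sum_\gamma c^\lambda_{\nu,2\gamma},
\end{equation}
a sum of Littlewood--Richardson coefficients over all partitions $\gamma$.
After transposing the partitions, the same formula holds for $Sp_{2n}$ with $n$ large; this case should be thought of as $\delta=-2n$.

In small rank, the sum \eqref{eq: littlewood} is too large, and one has to decide which of the objects that it counts should be kept.
For $Sp_{2n}$, this was done by Sundaram \cite{Sun86}.
Other positive rules, for the symplectic or the orthogonal groups, were given in \cite{Kwo18}, \cite{ScTo18}, \cite{JaKw21}, and \cite{Wat23}.
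See \cite{Aze26} and \cite{Fei26} for recent work on such branching problems.

\subsection{Arbitrary integer dimension}
The question makes sense for every integer $\delta$ and every partition $\nu$, and it has three equivalent forms.
\begin{enumerate}
  \item Decompose $\Sch_\lambda V$ into indecomposable objects in Deligne's category $\operatorname{Rep}(O_\delta)$.
  This contains the problem of restricting the covariant modules of $GL(m|2n)$ to $OSp(m|2n)$, where $\delta=m-2n$.
  \item Restrict the simple modules of the Brauer algebra $B_r(\delta)$ to the symmetric group $\mathfrak{S}_r$.
  \item Find the $K$-types of the irreducible highest weight Harish-Chandra modules of $\mathfrak{so}^*(2N)$ and $\mathfrak{sp}(2N,\mathbb{R})$.
\end{enumerate}
In (2) and (3), the sum \eqref{eq: littlewood} is the multiplicity in a standard module.
The composition factors of the standard modules are known \cite{EnSh87}, \cite{Boe88}, \cite{Mar15}, \cite{CoDV11}, \cite{CoHe17}, so the answer can be written as an alternating sum of the numbers \eqref{eq: littlewood}.

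By Howe duality, the positive rules quoted above settle (3) for the finite-dimensional modules and for the unitarizable modules arising from dual pairs (\textit{cf}.\,\cite{EnWi04}, \cite{Kwo18}).
The case of a scalar highest weight follows from \cite{FaKo90}, and the dimensions of the simple modules in (2) are numbers of walks \cite{CoDV11}.
Beyond such special families, all the formulas for these multiplicities that we know of involve signs.

\subsection{Berele row-insertion and walls}
Watanabe \cite{Wat25} showed that the Berele row-insertion is the Schensted row-insertion followed by a reduction map $P$.
The map $P$, introduced in \cite{Wat23}, is the limit at $q=\infty$ of the decomposition under a coideal subalgebra of type $A\mathrm{II}$.
Since a coideal acts from one side, everything that is specifically symplectic happens at one end of a word, and the rest of the algorithm is of type $A$.
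The same division appears in the recording data.
In the dual RSK correspondence of \cite{Wat25}, the shapes change by vertical strips, that is, like non-colliding particles, and the symplectic group enters as a wall which confines them.
The recording tableaux of $P$ itself are chains of vertical strips of even size.

Our rule for the non-semisimple situation has a similar shape.
We use chains of vertical strips of even size, subject to a type $A$ ballot rule which is read towards a wall, and we follow the rule by a reduction map, in the spirit of $P$, which singles out a composition factor.
The new feature is that particles may cross the wall, so that its two sides have to be read simultaneously.
Our proofs do not use quantum groups.

\subsection{Results}
A \emph{walk} is a family of $N$ non-colliding particles on a line, each of which moves by $\pm\hf$ at every step, an even number of them upwards.
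It is \emph{admissible} if, at each time, the particles that reverse their direction form a ballot sequence when they are listed from far to near as seen from the origin (Definition \ref{def: adm}).
When we fold the picture along the origin, the steps link up into disjoint strands.
The walk is \emph{reduced} if every strand with both ends at the final time has its outer end at a negative particle (Definition \ref{def: red}).

Let $L(a)$ be the simple $\mathfrak{so}_{2N}$-module, and $F(b)$ the simple $\mathfrak{gl}_N$-module, whose highest weights are $a-\rho$ and $b-\rho$.
Our main result (Theorem \ref{thm: main}) states that, for every sufficiently large $M$,
\[
  [L(a):F(b)] = \sharp\{ \text{reduced admissible walks of length $M$ from $b+\tfrac M2$ to $a$} \}.
\]
It holds for all integral weights $a$ for which $L(a)$ is a Harish-Chandra module, including the singular ones.
As applications, we obtain cancellation-free answers to (1), (2), and (3) for all $\delta \in \Z$ (Theorems \ref{thm: brauer} and \ref{thm: deligne}, and Corollary \ref{cor: osp}).
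The other Hermitian symmetric pairs are not treated here.

Several ingredients have precedents.
Recoloring two superposed families of paths along strands is the method behind the Temperley--Lieb immanants of Rhoades and Skandera \cite{RhSk05}.
Ballot rules on two interleaved tableaux that respect such strands go back to Carr\'e and Leclerc \cite{CaLe95}.
The closest earlier work is that of Nguyen and Pylyavskyy \cite{NgPy24}, who used a rule of this kind to expand Temperley--Lieb immanants into Schur functions.
Counting walks by the orientations of cups is the method used for dimensions in \cite{BrSt12} and \cite{CoDV11}.
What we add is a model for \eqref{eq: littlewood} which is compatible with a reflection of the line, and the proof that its count does not depend on the position of the wall.

\subsection{Organization}
Section \ref{sect: hw} recalls the parabolic Verma modules of $\mathfrak{so}_{2N}$ and their composition factors.
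Admissible walks are introduced in Section \ref{sect: walk}, and they are counted there for a distant wall.
In Section \ref{sect: fold}, we fold walks and move the wall.
Section \ref{sect: red} contains the reduction map and the main theorem.
The Brauer algebras, the symplectic Lie algebras, and the supergroups are the subject of Section \ref{sect: app}.

\subsection{Notation}
An integer $N \geq 2$ is fixed, and $[k] := \{1,\dots,k\}$.
The transpose of a partition $\lambda$ is $\lambda'$, and $S^\lambda$ is the corresponding Specht module.
The symbol $[X:Y]$ stands for the multiplicity of a simple module $Y$ as a composition factor of $X$, or of the restriction of $X$ to the algebra that acts on $Y$.

\section{Highest weight modules}\label{sect: hw}
This section collects the two facts from representation theory on which the main theorem rests.

\subsection{Parabolic Verma modules}
Consider $\mathfrak{so}_{2N}$ with the positive roots $\epsilon_i \pm \epsilon_j$, $i<j$, and its Levi subalgebra $\mathfrak{gl}_N$ with the roots $\epsilon_i-\epsilon_j$.
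Set $\rho := (N-1,\dots,1,0)$.

Let $\A$ be the set of sequences $a=(a_1>\dots>a_N)$ whose entries lie all in $\Z$ or all in $\Z+\hf$.
We identify $a$ with the set of its entries, and put $|a| := \sum_i a_i$.
For $z \in \hf\Z$, the sequence $a+z \in \A$ is obtained by adding $z$ to every entry.

For $a \in \A$, let $F(a)$ be the simple $\mathfrak{gl}_N$-module of highest weight $a-\rho$.
Let $\Delta(a)$ be the parabolic Verma module of $\mathfrak{so}_{2N}$ induced from $F(a)$, and $L(a)$ its simple quotient.
The remaining $\mathfrak{gl}_N$-dominant weights are those with $2a_1 \notin \Z$.
Their parabolic Verma modules are simple, since no root $\epsilon_i+\epsilon_j$ is integral for them.

As a $\mathfrak{gl}_N$-module, $\Delta(a)$ is $\Sym(\Lambda^2 (\C^N)^*) \otimes F(a)$.
Hence, for $a,b \in \A$,
\begin{equation}\label{eq: verma}
  [\Delta(a):F(b)] = \sum_\beta [F(b) \otimes \Sch_\beta \C^N : F(a)],
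\end{equation}
where $\beta$ runs over the partitions all of whose columns have even length.
Only those with $|\beta| = |a|-|b|$ contribute.

\subsection{Cups}
A \emph{site} of $a \in \A$ is a number $x \geq 0$ such that exactly one entry of $a$ has absolute value $x$.
A site $x>0$ is \emph{positive} if $x \in a$, and \emph{negative} if $-x \in a$.

\begin{defi}\label{def: cup}
  Run through the sites of $a$ in increasing order.
  Whenever the current site is negative and some smaller site is still unpaired, pair the current site with the largest such site.
  The resulting pairs are the \emph{cups} of $a$.
  To \emph{flip} a cup is to change the signs of the two corresponding entries of $a$.

  For $a,a' \in \A$, set $d(a,a') := 1$ if $a$ is obtained from $a'$ by flipping a (possibly empty) set of cups of $a'$, and $d(a,a') := 0$ otherwise.
\end{defi}

The larger site of a cup is negative, so a flip increases the sum of the entries.
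Thus, $d(a,a')=1$ implies that $a'=a$ or $|a'|<|a|$.
For a given $a$, there are only finitely many such $a'$.

\begin{ex}
  The only cup of $a' = (3,1,0,-2)$ is $\{1,2\}$.
  Flipping it gives $a = (3,2,0,-1)$, whose only cup is $\{0,1\}$.
\end{ex}

\begin{thm}[\cite{EnSh87}, \cite{Boe88}, \cite{LeSt13}]\label{thm: kl}
  For all $a,a' \in \A$, we have $[\Delta(a):L(a')] = d(a,a')$.
\end{thm}

For regular weights, this is the cup diagram form \cite{LeSt13} of the Kazhdan--Lusztig polynomials of type $(D_N,A_{N-1})$.
The cups with two negative sites are the decorated ones there.
The singular case is reduced to the regular one by the equivalences of \cite{EnSh87}, which delete the pairs of entries $\pm x$.

\section{Walks}\label{sect: walk}
We now introduce the objects to be counted, and relate them to the sum \eqref{eq: verma}.

\subsection{Admissible walks}
\begin{defi}\label{def: walk}
  Let $c,a \in \A$ and $M \in \Z_{>0}$.
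  A \emph{walk} of length $M$ from $c$ to $a$ is a sequence $(x^0,x^1,\dots,x^M)$ in $\A$ with $x^0=c$ and $x^M=a$ such that, for each $t \in [M]$,
  \begin{enumerate}
    \item $x^t_i - x^{t-1}_i = \pm\hf$ for all $i \in [N]$,
    \item the set $I_t := \{ i \mid x^t_i - x^{t-1}_i = \hf \}$ has an even number of elements.
  \end{enumerate}
\end{defi}

We call $x^t_i$ the position of the $i$-th \emph{particle} at time $t$.
Particles that never occupy the same position automatically keep their order.

Let $0<t<M$.
A particle makes a \emph{turn} at time $t$ if $x^{t-1}_i = x^{t+1}_i$, and this common position is the \emph{base} of the turn.
Let $\theta \in \mathbb{R} \setminus \hf\Z$.
A turn is \emph{opening} if its first step points towards $\theta$, that is,
\[
  (x^t_i-x^{t-1}_i)(\theta-x^{t-1}_i) > 0,
\]
and \emph{closing} otherwise.
The sum of two bases at time $t$ is an integer, so distinct bases have distinct distances from $\theta$.

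\begin{defi}\label{def: adm}
  The \emph{$\theta$-word} at time $t$ is the list of the turns at time $t$ in order of decreasing distance of their bases from $\theta$.
  A word is \emph{ballot} if each of its initial segments contains at least as many opening turns as closing ones.
  A walk is \emph{$\theta$-admissible} if its $\theta$-word is ballot for all $0<t<M$.
  It is \emph{admissible} if it is $\frac14$-admissible.
\end{defi}

Let $\Adm^\theta_M(c,a)$ be the set of $\theta$-admissible walks of length $M$ from $c$ to $a$.

\begin{rem}\label{rem: word}
  \begin{enumerate}
    \item\label{item: const} The $\theta$-words do not change as long as $\theta$ stays in one connected component of $\mathbb{R} \setminus \hf\Z$.
    \item\label{item: last} The particles that turn at time $t$ form the symmetric difference of $I_t$ and $I_{t+1}$, so every $\theta$-word has even length.
    Hence, whether it is ballot does not depend on the type of its last letter.
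  \end{enumerate}
\end{rem}

\begin{ex}\label{ex: walks}
  Let $N=4$, $M=6$, $c=(5,4,2,1)$, and $a=(3,2,0,-1)$.
  Here are two walks from $c$ to $a$, with one row for each particle and one column for each time:
  \[
    \renewcommand{\arraystretch}{1.3}
    w = \begin{pmatrix}
      5 & \frac92 & 4 & \frac72 & 3 & \frac52 & 3 \\
      4 & \frac72 & 3 & \frac52 & 2 & \frac32 & 2 \\
      2 & \frac32 & 1 & \frac12 & 0 & -\frac12 & 0 \\
      1 & \frac12 & 0 & -\frac12 & -1 & -\frac32 & -1
    \end{pmatrix}, \quad
    w' = \begin{pmatrix}
      5 & \frac92 & 4 & \frac72 & 3 & \frac52 & 3 \\
      4 & \frac72 & 3 & \frac52 & 2 & \frac32 & 2 \\
      2 & \frac32 & 1 & \frac12 & 1 & \frac12 & 0 \\
      1 & \frac12 & 0 & -\frac12 & 0 & -\frac12 & -1
    \end{pmatrix}.
  \]
  Take $\theta=\frac14$, and write opening and closing turns as brackets.
  The only nonempty word of $w$ is \texttt{(())}, at time $5$, with the bases $3,2,-1,0$.
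  The nonempty words of $w'$ are \texttt{()}, \texttt{()}, and \texttt{((}, at times $3$, $4$, and $5$.
  Both walks are admissible.
\end{ex}

\subsection{A distant wall}
\begin{prop}\label{prop: far}
  Let $a,b \in \A$ and $M \geq |a|-|b|$.
  If $\theta < b_N$, then
  \[
    |\Adm^\theta_M(b+\tfrac M2,a)| = [\Delta(a):F(b)].
  \]
\end{prop}
\begin{proof}
  For $I \subseteq [N]$, set $\epsilon_I := \sum_{i \in I} \epsilon_i$.
  A walk that starts at $b+\frac M2$ is determined by the sets $I_1,\dots,I_M$, through
  \[
    x^t = (b + \epsilon_{I_1} + \dots + \epsilon_{I_t}) + \tfrac{M-t}{2}.
  \]
  The condition $x^t \in \A$ says that $b-\rho+\epsilon_{I_1}+\dots+\epsilon_{I_t}$ is dominant for $\mathfrak{gl}_N$.

  All positions are at least $b_N$, and hence larger than $\theta$.
  So the $\theta$-word at time $t$ lists the turning particles in increasing order of their indices.
  The opening ones form $I_{t+1} \setminus I_t$, and the closing ones form $I_t \setminus I_{t+1}$.
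  This word is ballot if and only if
  \[
    |I_{t+1} \cap [k]| \geq |I_t \cap [k]| \quad \text{ for all } k \in [N].
  \]
  Therefore, the walk is $\theta$-admissible if and only if $I_M,I_{M-1},\dots,I_1$ are the (possibly empty) columns, from left to right, of a semistandard tableau $T$.
  The shape $\beta$ of $T$ has at most $M$ columns, all of even length.

  By the Littlewood--Richardson rule in the form of \cite{Ste02}, the multiplicity of $F(a)$ in $F(b) \otimes \Sch_\beta\C^N$ is the number of semistandard tableaux of shape $\beta$ and weight $a-b$ such that $b-\rho$ remains dominant when the weights of the columns are added to it one at a time, from right to left.
  Every $\beta$ contributing to \eqref{eq: verma} has size at most $M$, and so at most $M$ columns.
  Summing over $\beta$ proves the formula.
\end{proof}

\section{Folding}\label{sect: fold}
Our next aim is to remove the restriction on $\theta$ from Proposition \ref{prop: far}.
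In the first two subsections, we fix a walk of length $M$ from $c$ to $a$.

\subsection{Strands}
We draw the walk in the strip $[0,M] \times [0,\infty)$, whose boundary line $[0,M] \times \{0\}$ is called the \emph{wall}.
The $t$-th step of the $i$-th particle is drawn as an \emph{edge} from the vertex $(t-1,|x^{t-1}_i|)$ to the vertex $(t,|x^t_i|)$.
Its \emph{color} is the sign of $x^{t-1}_i+x^t_i$, which is never zero.

A vertex off the wall carries at most two particles, and if it carries two, then they have opposite colors.
A vertex on the wall carries at most one particle, which may change its color there.
An edge is \emph{double} if it is used by two particles, and \emph{single} if it is used by one.

\begin{defi}\label{def: strand}
  We link the single edges according to the following rules.
  \begin{enumerate}
    \item\label{item: through} At a vertex $(t,y)$ with $0<t<M$ that carries one particle, we link the incoming edge to the outgoing one.
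    \item\label{item: reverse} At a vertex that carries two particles, we link the incoming edges to each other if they are two single edges.
    We do the same for the outgoing edges.
  \end{enumerate}
  The maximal chains of linked edges are the \emph{strands} of the walk.
\end{defi}

The strands depend only on how many particles use each edge, and not on the colors.
After moving the links of type \eqref{item: reverse} slightly apart, the strands are pairwise disjoint simple curves in the strip.
A strand is either \emph{closed} or has two ends.
The ends at time $0$ are at the sites of $c$, and those at time $M$ are at the sites of $a$.
An \emph{arc} is a strand with both ends at time $M$, and the larger of its two sites is its \emph{outer end}.
A \emph{ray} is a strand with one end at time $0$ and the other at time $M$.

\begin{rem}\label{rem: color}
  As we follow a strand, a link of type \eqref{item: reverse} reverses the direction of time and changes the color.
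  A link of type \eqref{item: through} preserves the direction of time, and it preserves the color unless it lies on the wall.
  Hence, a strand that avoids the wall has ends of opposite colors if it is an arc, and ends of the same color if it is a ray.
\end{rem}

To \emph{recolor} a strand is to change the colors of all its edges.

\begin{lem}\label{lem: recolor}
  Recoloring any set of arcs and closed strands yields a walk that starts at $c$ and has the same strands.
  Its endpoint is obtained from $a$ by changing the signs of the entries at the ends of the recolored arcs.
\end{lem}
\begin{proof}
  A collection of colored edges comes from a family of non-colliding particles, necessarily unique, exactly when the following holds.
  At each vertex off the wall and for each color, there is at most one incoming edge and at most one outgoing edge, and their numbers agree if $0<t<M$.
  At each vertex on the wall, the same is true for the two colors taken together.
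  Changing the colors of two linked edges simultaneously preserves these conditions, so recoloring does too.
  At times $0$ and $M$, the positions change only at the ends of the recolored strands.

  Recoloring a single edge turns an upward step into a downward step, or conversely.
  An arc or a closed strand has an even number of edges between the times $t-1$ and $t$.
  Hence, $|I_t|$ remains even.
\end{proof}

\begin{ex}\label{ex: strands}
  The walk $w$ in Example \ref{ex: walks} has two particles at the vertex $(5,\frac32)$.
  The two edges leaving this vertex form its only arc, which has the ends $1$ and $2$.
  The only arc of $w'$ consists of the two edges leaving $(5,\hf)$, and has the ends $0$ and $1$.
  The walk $w'$ also has a closed strand, with the vertices $(3,\hf)$, $(4,1)$, $(5,\hf)$, and $(4,0)$.
\end{ex}

\subsection{Recoloring and admissibility}
The following lemma is the heart of the paper.

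\begin{lem}\label{lem: key}
  Let $\theta = \pm\frac14$, and suppose that the walk is $\theta$-admissible.
  \begin{enumerate}
    \item\label{item: arcs} Recoloring any set of arcs yields a $\theta$-admissible walk.
    \item\label{item: loops} Recoloring all the closed strands yields a $(-\theta)$-admissible walk.
  \end{enumerate}
\end{lem}
\begin{proof}
  Fix $0<t<M$.
  We first rewrite the ballot condition at time $t$, for an arbitrary walk.
  The \emph{height} of a turn is the absolute value of its base.
  Below, $x$ runs over the possible heights, that is, the nonnegative elements of $x^{t-1}_1+\Z$.

  The $\theta$-word lists the turns by decreasing height.
  Two turns of the same height have opposite colors, and the one of color $\sigma := -\operatorname{sgn}(\theta)$ comes first.
  A turn of height $x>0$ is opening if it passes through the vertex $(t,x-\hf)$, and closing if it passes through $(t,x+\hf)$.
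  A turn of height $0$ passes through $(t,\hf)$ and is the last letter of the word.
  By Remark \ref{rem: word} \eqref{item: last}, we may regard it as closing.

  Let $g(x)$ be the number of opening turns minus the number of closing turns, among the turns that pass through a vertex $(t,y)$ with $y>x$.
  These are the turns of height greater than $x$, together with the closing turns of height $x$.
  The contribution of a vertex $(t,y)$, $y>0$, is the number of particles arriving from $(t-1,y+\hf)$ minus the number of particles leaving for $(t+1,y-\hf)$.
  In particular, \emph{the function $g$ is not affected by recoloring}.

  Call $x$ \emph{favored} if there are an opening turn of height $x$ and color $\sigma$ and a closing turn of height $x$ and color $-\sigma$.
  If $x$ is not favored, then the closing turns of height $x$ precede the opening ones.
  Consider the excess of opening turns over closing turns in the initial segment read so far.
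  While the turns of height $x$ are being read, its minimum is $g(x)$ if $x$ is not favored, and $g(x)+1$ if $x$ is favored.
  So the $\theta$-word is ballot if and only if, for every $x$,
  \begin{equation}\label{eq: criterion}
    g(x) \geq 0, \quad \text{ or } \quad g(x)=-1 \text{ and $x$ is favored}.
  \end{equation}

  Now, assume that \eqref{eq: criterion} holds.
  Since $g(x)=0$ for large $x$, the set of $x$ with $g(x)=-1$ is a finite union of maximal runs $x',x'+1,\dots,x''$.
  Every member of such a run is favored.
  We claim that the edges of the turns of heights $x',\dots,x''$ form a closed strand.

  For each $x$ in the run, the vertices $(t-1,x)$ and $(t+1,x)$ carry exactly the two particles that turn with height $x$.
  Hence, the four edges of these turns are single, and they are linked in pairs at these two vertices.
  For $x' \leq x < x''$, the vertex $(t,x+\hf)$ carries the closing turn of height $x$ and the opening turn of height $x+1$.
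  There, the two incoming edges are linked, and so are the two outgoing edges.
  It remains to see that each of the two extreme vertices $(t,x''+\hf)$ and $(t,x'-\hf)$ carries only one particle.

  Suppose that a second particle passes through $(t,x''+\hf)$.
  It cannot visit $(t \pm 1,x'')$, which already carry two particles, so it makes an opening turn of height $x''+1$.
  Then, the vertex $(t,x''+\hf)$ contributes $0$ to $g$, and $g(x''+1)=g(x'')=-1$.
  This contradicts the maximality of the run.
  Suppose next that a second particle passes through $(t,x'-\hf)$.
  Then, this vertex is off the wall, and by the same reasoning the particle makes a closing turn of height $x'-1 \geq 0$.
  We get $g(x'-1)=g(x')=-1$, again a contradiction.
  The claim follows.

  In the situation of \eqref{item: arcs}, the edges of this closed strand keep their colors, so the members of the run remain favored for $\theta$.
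  In the situation of \eqref{item: loops}, all these edges change their colors.
  They still form an opening turn and a closing turn of each height in the run, with the colors exchanged, so the members of the run become favored for $-\theta$.
  As $g$ is unchanged, \eqref{eq: criterion} holds in both cases.
\end{proof}

\subsection{Moving the wall}
\begin{thm}\label{thm: wall}
  For all $c,a \in \A$ and $M>0$, the number $|\Adm^\theta_M(c,a)|$ is independent of $\theta \in \mathbb{R} \setminus \hf\Z$.
\end{thm}
\begin{proof}
  By Lemma \ref{lem: recolor}, recoloring all the closed strands is an involution on the set of walks of length $M$ from $c$ to $a$.
  By Lemma \ref{lem: key} \eqref{item: loops}, it exchanges $\Adm^{1/4}_M(c,a)$ and $\Adm^{-1/4}_M(c,a)$.

  Let $z \in \hf\Z$.
  Subtracting $z$ from all positions identifies $\Adm^{z \pm 1/4}_M(c,a)$ with $\Adm^{\pm 1/4}_M(c-z,a-z)$.
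  Hence, the number in question is the same for $\theta=z-\frac14$ and for $\theta=z+\frac14$.
  In view of Remark \ref{rem: word} \eqref{item: const}, this proves the theorem.
\end{proof}

From now on, we take $\theta=\frac14$ and omit it from the notation.
Proposition \ref{prop: far} and Theorem \ref{thm: wall} give the following.

\begin{cor}\label{cor: verma}
  If $a,b \in \A$ and $M \geq |a|-|b|$, then $|\Adm_M(b+\frac M2,a)| = [\Delta(a):F(b)]$.
\end{cor}

\section{The reduction map}\label{sect: red}
Here we distribute the admissible walks among the composition factors of $\Delta(a)$.

\subsection{Reduced walks}
In this subsection, $c \in \A$ is such that $c_N>0$.

\begin{defi}\label{def: red}
  A walk is \emph{reduced} if the outer end of each of its arcs is a negative site of its endpoint.
  The set of reduced walks in $\Adm_M(c,a)$ is denoted by $\Red_M(c,a)$.
\end{defi}

\begin{lem}\label{lem: arcs are cups}
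  The pairs of sites that are joined by the arcs of a reduced walk from $c$ to $a$ are exactly the cups of $a$.
\end{lem}
\begin{proof}
  We follow the procedure in Definition \ref{def: cup}.
  Let $x$ be the current site, and assume inductively that the pairs formed so far are the arcs with outer end smaller than $x$.
  Then, each unpaired site smaller than $x$ is an end of a ray, or of an arc whose outer end is at least $x$.

  Suppose that $x$ is the outer end of an arc, whose other end is $x'$.
  Then, $x$ is negative.
  Since the strands are disjoint, the sites between $x'$ and $x$ are joined to each other by arcs, and so have been paired already.
  Hence, the procedure pairs $x$ with $x'$.

  Suppose that $x$ is not an outer end.
  We have to show that no pair is formed, and we may assume that $x$ is negative.
  If $x$ lies on an arc, then both ends of this arc have the color $-$.
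  If $x$ lies on a ray, then the ends of this ray have different colors, because $c_N>0$.
  In either case, the strand of $x$ meets the wall, by Remark \ref{rem: color}.
  On the other hand, a ray that ends below $x$, or an arc with one end below $x$ and the other above $x$, would separate the strand of $x$ from the wall.
  So there is no unpaired site smaller than $x$, as required.
\end{proof}

\begin{defi}
  For a walk $w$, let $P(w)$ be the walk obtained by recoloring every arc whose outer end is a positive site.
  We call $P$ the \emph{reduction map}.
\end{defi}

\begin{prop}\label{prop: reduction}
  For each $a \in \A$, the reduction map is a bijection
  \[
    \Adm_M(c,a) \to \bigsqcup_{\substack{a' \in \A \\ d(a,a')=1}} \Red_M(c,a').
  \]
\end{prop}
\begin{proof}
  Let $w \in \Adm_M(c,a)$, and let $a'$ be the endpoint of $P(w)$.
  By Lemmas \ref{lem: recolor} and \ref{lem: key} \eqref{item: arcs}, we have $P(w) \in \Red_M(c,a')$, and $w$ is recovered from $P(w)$ by recoloring some arcs.
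  These arcs are cups of $a'$ by Lemma \ref{lem: arcs are cups}, so $d(a,a')=1$.

  Conversely, let $d(a,a')=1$ and $w' \in \Red_M(c,a')$.
  Exactly one set of cups of $a'$ has to be flipped in order to obtain $a$, namely the set of those whose larger site is positive in $a$.
  By the same three lemmas, recoloring the corresponding arcs of $w'$ gives an element of $\Adm_M(c,a)$, and this is the only element whose image under $P$ is $w'$.
\end{proof}

\subsection{The multiplicity formula}
\begin{thm}\label{thm: main}
  Let $a,b \in \A$, and let $M$ be a positive integer such that $M \geq |a|-|b|$ and $M > -2b_N$.
  Then,
  \[
    [L(a):F(b)] = |\Red_M(b+\tfrac M2,a)|.
  \]
\end{thm}
\begin{proof}
  Fix $b$ and $M$, and put $c := b+\frac M2$, so that $c_N>0$.
  We use induction on $|a| \in \hf\Z$, in the range $|a| \leq |b|+M$.
  The total number of upward steps in a walk from $c$ to $a$ is $|a|-|b|$.
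  Together with \eqref{eq: verma}, this shows that both sides vanish when $|a|<|b|$.

  In general, Theorem \ref{thm: kl}, Corollary \ref{cor: verma}, and Proposition \ref{prop: reduction} yield
  \[
    \sum_{a'} d(a,a')\,[L(a'):F(b)] = [\Delta(a):F(b)] = |\Adm_M(c,a)| = \sum_{a'} d(a,a')\,|\Red_M(c,a')|.
  \]
  The terms with $a' \neq a$ have $|a'|<|a|$, so they agree by the induction hypothesis.
  Hence, so do the terms with $a'=a$.
\end{proof}

\begin{ex}\label{ex: main}
  Let $a=(3,2,0,-1)$, $b=(2,1,-1,-2)$, and $M=6$.
  The partitions $\beta=(2,2)$ and $\beta=(1^4)$ contribute to \eqref{eq: verma}, and $[\Delta(a):F(b)]=2$.
  So the walks $w$ and $w'$ in Example \ref{ex: walks} are all the admissible walks.
  By Example \ref{ex: strands}, the walk $w'$ is reduced, whereas $P(w)$ ends at $(3,1,0,-2)$.
  Therefore, $F(b)$ occurs once in $L(a)$ and once in $L(3,1,0,-2)$.

  As a check, note that $L(a)$ is the kernel of the map from $\Delta(\rho)$ onto the trivial module.
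  Its $\mathfrak{gl}_4$-types are the nontrivial summands of $\Sym(\Lambda^2(\C^4)^*)$, each with multiplicity one, and $F(b)$ is among them.
\end{ex}

\section{Applications}\label{sect: app}
We finally translate Theorem \ref{thm: main} into the language of partitions.
Let $\delta \in \Z$, and let $\lambda,\nu$ be partitions with $\lambda_1,\nu_1 \leq N$.
Put $r := |\lambda|$.
Define $X(\nu) \in \A$ by
\[
  X(\nu) := \{ \tfrac\delta2 + i-1-\nu'_i \mid i \in [N] \},
\]
and $X(\lambda)$ likewise.
Choose a positive integer $M$ with $M \geq |\lambda|-|\nu|$ and $M > 2\lambda'_1-\delta$, and set
\[
  k_\delta(\lambda,\nu) := |\Red_M(X(\lambda)+\tfrac M2, X(\nu))|.
\]
By Theorem \ref{thm: brauer} below, this number does not depend on the choice of $N$ and $M$.

\subsection{Brauer algebras and symplectic Lie algebras}
When $r-|\nu|=2k$ with $k \in \Z_{\geq 0}$, let $C_r(\nu)$ be the cell module of $B_r(\delta)$ labeled by $\nu$, and $D_r(\nu)$ its quotient by the radical of its canonical bilinear form.
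Otherwise, put $D_r(\nu) := 0$.
The nonzero $D_r(\nu)$ are the simple $B_r(\delta)$-modules \cite{GrLe96}.

For $p \geq \nu'_1$, let $F^{\mathfrak{sp}}(\nu)$ and $L^{\mathfrak{sp}}(\nu)$ be the simple modules of $\mathfrak{gl}_p$ and $\mathfrak{sp}_{2p}$, respectively, with the highest weight
\[
  (-\tfrac\delta2-\nu_p,\dots,-\tfrac\delta2-\nu_1).
\]
Every $\mathfrak{gl}_p$-dominant weight has this form for some $\nu$ and some $\delta \in \C$, and its parabolic Verma module is simple unless $\delta \in \Z$.

The next lemma is a known consequence of Howe duality (\textit{cf}.\,\cite{CLW11}).
We give the argument in order to fix the normalizations.

\begin{lem}\label{lem: dictionary}
  If $p \geq \lambda'_1,\nu'_1$, then
  \[
    [D_r(\nu):S^\lambda] = [L^{\mathfrak{sp}}(\nu):F^{\mathfrak{sp}}(\lambda)] = [L(X(\nu)):F(X(\lambda))].
  \]
\end{lem}
\begin{proof}
  All three numbers vanish unless $r-|\nu|=2k$ with $k \in \Z_{\geq 0}$, which we assume.
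  Put $E := (\C^p)^*$.
  Up to a character of $\mathfrak{gl}_p$, the part of degree $k$ of the parabolic Verma module covering $L^{\mathfrak{sp}}(\nu)$ is $\Sym^k(\Sym^2 E) \otimes \Sch_\nu E$.
  The part of degree $k$ of $L^{\mathfrak{sp}}(\nu)$ is isomorphic to the image of the map
  \[
    \phi : \Sym^k(\Sym^2 E) \otimes \Sch_\nu E \to \operatorname{Hom}(\Sym^k(\Sym^2 E^*), \Sch_\nu E)
  \]
  given by the action of the nilradical $\Sym^2 E^*$.

  For every $\delta$, the $\mathfrak{S}_r$-module $C := C_r(\nu)$ is induced from the module $\C \boxtimes S^\nu$ of $(\mathfrak{S}_2 \wr \mathfrak{S}_k) \times \mathfrak{S}_{|\nu|}$.
  So the source and the target of $\phi$ are $C \otimes_{\mathfrak{S}_r} E^{\otimes r}$ and $C^* \otimes_{\mathfrak{S}_r} E^{\otimes r}$.
  We claim that $\phi$ is induced by the bilinear form $C \to C^*$, up to a nonzero factor independent of $\delta$.
  Both maps depend polynomially on $\delta$, so we may assume that $\delta$ is a large positive integer.
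  Let $V := \C^\delta$.
  Then, $\mathfrak{sp}_{2p}$ acts on
  \[
    \Sym(V \otimes E) = \bigoplus_{s \geq 0} V^{\otimes s} \otimes_{\mathfrak{S}_s} E^{\otimes s},
  \]
  commuting with $O(V)$ \cite{How89}.
  The subalgebra $\Sym^2 E$ acts by inserting the invariant element of $V \otimes V$, and $\Sym^2 E^*$ by summing the contractions of all pairs of factors $V$.
  The multiplicity space of the simple $O(V)$-module labeled by $\nu$ agrees with our Verma module in degrees up to $k$, and its multiplicity space in $V^{\otimes r}$ is $C$.
  Under these identifications, $\phi$ applies all systems of $k$ contractions to an element of $C$.
  This is the definition of the map $C \to C^*$, and the claim follows.

  Hence, for every $\delta$, the image of $\phi$ is $D_r(\nu) \otimes_{\mathfrak{S}_r} E^{\otimes r}$, and Schur--Weyl duality gives the first equality.
  For $\mathfrak{so}_{2N}$, we repeat the argument with $E=(\C^N)^*$, replacing $\Sym(V \otimes E)$ by $\Lambda(V \otimes E)$ and $\Sym^2$ by $\Lambda^2$.
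  This twists $E^{\otimes r}$ by the sign character, so the partitions are transposed.
  The highest weight is now $(\frac\delta2-\nu'_N,\dots,\frac\delta2-\nu'_1) = X(\nu)-\rho$, and we find that $[L(X(\nu)):F(X(\lambda))] = [D_r(\nu):S^\lambda]$.
\end{proof}

\begin{thm}\label{thm: brauer}
  Let $\delta \in \Z$.
  \begin{enumerate}
    \item\label{item: brauer} The multiplicity of $S^\lambda$ in the $B_r(\delta)$-module $D_r(\nu)$ is $k_\delta(\lambda,\nu)$.
    \item For $p \geq \lambda'_1,\nu'_1$, the multiplicity of $F^{\mathfrak{sp}}(\lambda)$ in the $\mathfrak{sp}_{2p}$-module $L^{\mathfrak{sp}}(\nu)$ is $k_\delta(\lambda,\nu)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  We have $|X(\nu)|-|X(\lambda)| = |\lambda|-|\nu|$, and the smallest entry of $X(\lambda)$ is $\frac\delta2-\lambda'_1$.
  So our choice of $M$ satisfies the hypotheses of Theorem \ref{thm: main}, which gives $k_\delta(\lambda,\nu) = [L(X(\nu)):F(X(\lambda))]$.
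  Now apply Lemma \ref{lem: dictionary}.
\end{proof}

\subsection{Deligne's category and orthosymplectic supergroups}
Let $V$ be the generating object of $\operatorname{Rep}(O_\delta)$, so that $\operatorname{End}(V^{\otimes r}) = B_r(\delta)$.
This category is Krull--Schmidt, and its indecomposable objects $R(\nu)$ are labeled by all partitions.
The summands of $V^{\otimes r}$ are the $R(\nu)$ with $D_r(\nu) \neq 0$, and $R(\nu)$ is the image of any primitive idempotent of $B_r(\delta)$ that acts nontrivially on $D_r(\nu)$ \cite{CoHe17}.

\begin{thm}\label{thm: deligne}
  For every $\delta \in \Z$ and every partition $\lambda$, there is an isomorphism
  \[
    \Sch_\lambda V \simeq \bigoplus_\nu R(\nu)^{\oplus k_\delta(\lambda,\nu)}
  \]
  in $\operatorname{Rep}(O_\delta)$.
\end{thm}
\begin{proof}
  The object $\Sch_\lambda V$ is the image of a primitive idempotent $e_\lambda$ of $\C\mathfrak{S}_r \subseteq B_r(\delta)$ belonging to $S^\lambda$.
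  Write $e_\lambda$ as a sum of orthogonal primitive idempotents of $B_r(\delta)$.
  Each of them has rank one on exactly one simple module and kills the others.
  Hence, $R(\nu)$ occurs $\dim e_\lambda D_r(\nu) = [D_r(\nu):S^\lambda]$ times, and Theorem \ref{thm: brauer} \eqref{item: brauer} applies.
\end{proof}

For $\delta=m-2n$, there is a symmetric tensor functor from $\operatorname{Rep}(O_\delta)$ to the category of $OSp(m|2n)$-modules that sends $V$ to $\C^{m|2n}$.
It is full \cite{LeZh17}.
Consequently, the images $R_{m|2n}(\nu)$ of the objects $R(\nu)$ are either zero or indecomposable, and the nonzero ones are pairwise non-isomorphic.
The partitions for which they vanish are determined in \cite{CoHe17}.
Applying this functor to Theorem \ref{thm: deligne}, we arrive at the Littlewood restriction rule for all the orthosymplectic supergroups.

\begin{cor}\label{cor: osp}
  For all $m,n \geq 0$, the $GL(m|2n)$-module $\Sch_\lambda \C^{m|2n}$ restricts to $OSp(m|2n)$ as
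  \[
    \Sch_\lambda \C^{m|2n} \simeq \bigoplus_\nu R_{m|2n}(\nu)^{\oplus k_{m-2n}(\lambda,\nu)}.
  \]
\end{cor}

\begin{ex}
  Let $\delta=0$, $\lambda=(4,2)$, $\nu=(2)$, and $N=4$.
  Then, $X(\nu)$ and $X(\lambda)$ are the sequences $a$ and $b$ of Example \ref{ex: main}.
  The sum \eqref{eq: littlewood} equals $2$, but $R(2)$ occurs only once in $\Sch_{(4,2)}V$.
  The second admissible walk accounts for a summand $R(3,1)$.
\end{ex}

\end{document}
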